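\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{\Large Visibility of the singularity in the collapse of dark matter and dark energy in the brane world}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The collapse of a flat FRW cloud of dark matter and dark energy on a Randall--Sundrum brane is studied in five dimensions. The bulk is conformally flat, the interaction is arbitrary, and the exterior need only obey the null energy condition. When the ratio of pressure to density and the surface speed $|\dot R_\Sigma|$ have limits, the singularity is naked for some exterior if and only if $0<\lim|\dot R_\Sigma|<1$. For dark energy with $p=\varepsilon\rho$ this leaves only $\varepsilon=-\frac23$. The singularities with $-1<\varepsilon<-\frac23$, previously classed as naked, are seen by no observer. For $\varepsilon=-\frac23$ an exact five dimensional solution is given which obeys the dominant energy condition and forms a naked singularity from regular compact data. A necessary condition for nakedness is also proved for inhomogeneous clouds in a regular bulk with Weyl curvature.
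\end{abstract}

\maketitle

\section{\normalsize\bf Introduction}

Two ideas meet in the problem considered here. One is the model of Randall and Sundrum [1,2], in which matter lives on a hypersurface while gravity also explores a fifth dimension. The other is dark energy, whose negative pressure can delay or prevent the trapping of a collapsing body.

Cai and Wang [3] examined a homogeneous cloud of dark matter and dark energy in Einstein gravity. Nath, Chakraborty and Debnath [4] placed the cloud on a brane with a conformally flat bulk. For dark energy alone they reported a black hole if $\varepsilon>-\frac23$, a naked singularity if $-1<\varepsilon<-\frac23$, and either outcome at $\varepsilon=-\frac23$. They solved the two-fluid problem for special parameters. Their test, also used later in other theories of gravity [5], declares a singularity naked when the surface of the cloud is never trapped.

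This test involves neither the exterior nor the bulk. Exteriors have been analysed with the projected field equations [6--9], which leave the bulk undetermined. But signals can take shortcuts through the bulk [10,11], and Ishihara [12] found that the singularity of an FRW brane is point-like in five dimensions. Trapping on the brane therefore does not by itself decide what can be seen. Naked singularities together with their bulk are known in other settings: with null dust in the bulk [13], with negative tension [14], and in static configurations [15].

The present work decides the visibility question for the model of [4], with no symmetry assumed outside the cloud. Section II derives the five dimensional criterion. Section III applies it to each fluid separately and constructs the exact solution. Section IV treats the two fluids together, proves that the criterion is sharp, and then drops homogeneity and conformal flatness. Section V discusses the scope of the results.

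\section{\normalsize\bf General Formulation Of The Collapse In Five Dimensions}

By $Z_2$ symmetry it is enough to consider one side $D$ of the brane, so that the brane is the boundary of $D$. The signature is $(-++++)$ and $^{(4)}\Lambda=0$. The AdS radius is set to one, so $\kappa\lambda=6$, where $\lambda$ is the tension and $\kappa$ the four dimensional coupling. Let $N$ be the unit normal pointing into $D$, and let $K(V,V')=N\cdot\nabla_VV'$. The junction condition [2] is
\begin{equation}
K_{ij}=g_{ij}+\frac3\lambda\Big(T_{ij}-\frac13Tg_{ij}\Big).\label{junc}
\end{equation}
The null energy condition (NEC) thus says that $K(k,k)\ge0$ for null $k$ tangent to the brane. For a perfect fluid with velocity $U$, total density $\rho_T=\rho_M+\rho$ and pressure $p$,
\begin{equation}
K_{ij}=\alpha g_{ij}+(\alpha+\zeta)U_iU_j,\qquad \alpha=1+\frac{\rho_T}\lambda,\qquad \zeta=\frac{2\rho_T+3p}\lambda-1.\label{fluid}
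\end{equation}
The cloud is the region $r=|\vec x|\le r_\Sigma$ of the metric $-dt^2+a^2d\vec x^{\,2}$, with $\dot a<0$ and
\begin{equation}
\frac{\dot a^2}{a^2}=\alpha^2-1,\qquad \dot\rho_M+3\frac{\dot a}a\rho_M=Q,\qquad \dot\rho+3\frac{\dot a}a(\rho+p)=-Q.\label{frw}
\end{equation}
The collapse is singular if $a\to0$ and $\rho_T\to\infty$ as $t\to t_0$. The surface has radius $R_\Sigma=r_\Sigma a$ and is trapped when $|\dot R_\Sigma|>1$. When the limit exists we write
\begin{equation}
\mu=\lim_{t\to t_0}|\dot R_\Sigma|=\lim_{t\to t_0}r_\Sigma a\rho_T/\lambda\in[0,\infty].\label{mu}
\end{equation}

We call $D$ {\it admissible} if the following conditions hold.
\begin{itemize}
\item $D$ is connected and time oriented, and its metric is smooth up to the boundary.
\item The brane is timelike and of class $C^{1,1}$, so the density may jump. The NEC holds almost everywhere on it.
\item $D$ is globally hyperbolic [16]: it has no closed causal curve and all sets $J^+(x)\cap J^-(y)$ are compact.
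\end{itemize}
Causal curves are Lipschitz and may run on the brane or through the bulk. One should think of $D$ as the domain of dependence of regular initial data.

Let $\gamma(t)$, $t<t_0$, be the world line of the centre, and let $P=J^-(\gamma)$. An observer is a future timelike curve $\sigma:[0,1)\to D$. In line with the theory of ideal points [17], $\sigma$ {\it sees} the singularity if
\begin{equation}
\gamma\subset J^-(\sigma)\quad\text{and}\quad\sigma\not\subset P.\label{see}
\end{equation}
The second condition excludes observers who merely fall in with $\gamma$. The singularity is {\it hidden} if no observer sees it. It is {\it naked} if it is seen along at least two different lines of sight. A line of sight is the limit of the light rays from $\gamma(t)$ to an observer, which we now construct.\\

{\bf Light rays to and from the singularity}\\

We first show that short null geodesics with end points in $D$ stay in $D$. Local convexity results of this type are known [18]; the proof below covers our regularity.

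Near a point of the brane write $D=\{f\ge0\}$ with $f=x^4-\phi(x^0,\dots,x^3)$, in coordinates for which the curves of constant $f,x^1,x^2,x^3$ are timelike. Extend the metric smoothly to $f<0$. Consider a null geodesic whose tangent $k$ has coordinate length of order one, and denote the affine derivative by a prime. If $|f|+|f'|$ is small, $k$ differs by $O(|f|+|f'|)$ from a null vector tangent to the brane at the point with the same $x^0,\dots,x^3$. On that vector ${\rm Hess}\,f=-|\nabla f|K\le0$. Since ${\rm Hess}\,f$ is bounded,
\begin{equation}
f''\le C(|f|+|f'|).\label{ineq}
\end{equation}
This holds along almost every null geodesic, and so in integrated form along all of them.

Suppose that a segment of affine length $L$ has $f\ge0$ at its ends and a minimum $f=-\delta<0$. Let $M$ be the maximum of $f'$ between this minimum and the next zero of $f$, so that $M\ge\delta/L$. Integrate (\ref{ineq}) up to the point where $f'=M$, starting from the last preceding zero of $f'$. This gives
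$$M\le CL(\delta+M)\le CL(L+1)M,$$
which is impossible for small $L$. Short null segments therefore stay in $D$.

If nearby points $x,y\in D$ are timelike separated, slide the later one to the past at constant $f,x^1,x^2,x^3$ until it meets the light cone of the earlier one. This produces a causal curve in $D$ joining them. So $D$ has locally the causal relation of the extended metric.

Two consequences follow. First, $J^+(x)$ is closed. If points of it tend to $y$, take $y'$ slightly to the future of $y$ and use the compactness of $J^+(x)\cap J^-(y')$. Second, a causal curve from $x$ which is not a null geodesic of the bulk contains two nearby timelike separated points, so it enters the interior of $J^+(x)$. It stays there, because an interior point has points of $J^+(x)$ in its nearby chronological past. The same holds for $J^-$. Hence $P$ is open, and
\begin{equation}
\text{each } y\ne x \text{ in }\partial J^\pm(x)\text{ is joined to $x$ by a bulk null geodesic lying in }D.\label{hor}
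\end{equation}
Here $\partial$ denotes the topological boundary relative to $D$.

Since $\rho_T\to\infty$, the curve $\gamma$ leaves every compact set. Let $q\in\partial P$ and take a short timelike curve ending at $q$. All its points except $q$ lie in $P$. For late $t$ its last point $q_t$ in $J^-(\gamma(t))$ lies on $\partial J^-(\gamma(t))$, and $q_t\to q$.

Now let $\sigma$ see the singularity. By global hyperbolicity $\gamma$ eventually leaves each $J^-(\sigma(\tau))$. So for late $t$ the first point $\sigma(\tau_t)$ in $J^+(\gamma(t))$ lies on $\partial J^+(\gamma(t))$, and $\tau_t\to1$.

Finally, if some point is outside $P$, so is its chronological future. In that case $\partial P$ disconnects the interior of $D$. Together with (\ref{hor}), these remarks prove the following.\\

{\bf Lemma.} {\it (i) For $q\in\partial P$ and all late $t$, a future null geodesic runs from a point $q_t\to q$ to $\gamma(t)$, where its tangent obeys $N\cdot k\le0$.

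(ii) If $\sigma$ sees the singularity, then for all late $t$ a future null geodesic leaves $\gamma(t)$ with $N\cdot k\ge0$ and reaches $\sigma(\tau_t)$, with $\tau_t\to1$.

(iii) If $P\ne D$, the part of $\partial P$ off the brane is not contained in a closed one dimensional submanifold.}\\

The Lemma holds for any timelike curve on the brane which leaves every compact set, and for any bulk.\\

{\bf The criterion in a conformally flat bulk}\\

A conformally flat vacuum bulk is locally AdS$_5$. We take this to include a local isometry from $D$ to the universal cover of AdS$_5$. Such a map exists if $D$ is a region of that space or is simply connected, and it need not be injective. AdS$_5$ is the quadric
\begin{equation}
X\cdot X=-X_+X_--X_0^2+|\vec X|^2=-1
\end{equation}
in $\mathbb R^{2,4}$. Its null geodesics are straight lines, and two points on one of them obey $X\cdot Y=-1$. Poincar\'e coordinates are defined by
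\begin{equation}
(X_+,X_-,X_0,\vec X)=a\Big(1,\ r^2-uv,\ \frac{u+v}2,\ \vec x\Big),\qquad a=\frac2{v-u},\label{poin}
\end{equation}
and the metric is $a^2(-du\,dv+d\vec x^{\,2})$. The induced metric and (\ref{fluid}) fix the embedding of the cloud up to an isometry. It is the usual moving brane [11,12]:
\begin{equation}
\dot u=\frac{e^{-\beta}}a,\qquad \dot v=\frac{e^\beta}a,\qquad N=\frac{e^\beta\partial_v-e^{-\beta}\partial_u}a,\qquad \cosh\beta=\alpha,\quad\sinh\beta=\frac{|\dot a|}a.\label{emb}
\end{equation}
At the singularity $\beta\to\infty$ and $v\to\infty$. A common shift of $u$ and $v$ makes $u\ge1$ at late times.

Differentiating $X_0=1+au=av-1$ and $\vec X=a\vec x$ relates the Poincar\'e components of a vector $k$ to its components in $\mathbb R^{2,4}$:
\begin{equation}
ak^u=k_0-uk_+,\qquad ak^v=k_0-vk_+,\qquad a\vec k^{\,x}=\vec k-k_+\vec x.\label{comp}
\end{equation}
If $k$ is future null, then $k^u,k^v\ge0$ and
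\begin{equation}
k^uk^v=|\vec k^{\,x}|^2,\qquad N\cdot k=\frac a2\big(e^{-\beta}k^v-e^\beta k^u\big).\label{nk}
\end{equation}

{\it Incoming rays.} Suppose that $P\ne D$. The set $X_+=0$, $X_0=1$ on the quadric is a line. By part (iii) of the Lemma, some $q\in\partial P$ has its image off this line. Let $Y=Y(t)$ be the image of $q_t$ and $X$ that of $\gamma(t)$, and put $k=X-Y$. Since $N\cdot k\le0$ and $\vec x=0$, equations (\ref{comp}) and (\ref{nk}) give
$$0\le ak^v\le e^\beta|\vec Y|.$$
On the other hand, (\ref{comp}) and $X\cdot Y=-1$ give
\begin{equation}
ak^v=vY_+-Y_0-1=\frac{Y_-+v(Y_0-1)}u.
\end{equation}
Now $Y$ converges, and $Y_+$ or $Y_0-1$ has a nonzero limit. In either case $e^\beta\ge c_1v/u$ at late times, for some $c_1>0$. Since $dv/du=e^{2\beta}$, this reads
$$\frac{dv}{v^2}\ge c_1^2\,\frac{du}{u^2}.$$
If $u\to\infty$, integration up to the singularity gives $v\le u/c_1^2$, which contradicts $dv/du\to\infty$. So $u$ has a finite limit $u_0$. As $v\ge2/a$, the product $ae^\beta$ is then bounded away from zero. Hence
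\begin{equation}
P\ne D\quad\Longrightarrow\quad\liminf|\dot a|>0.\label{low}
\end{equation}
In this case all comoving world lines converge to the point $S=(0,-2u_0,1,\vec0)$.

{\it Outgoing rays.} All comoving world lines have the same past $P$. To see this, fix a point $x$ of the cloud. A late slice of the cloud has $\Delta u\,\Delta v>4r_\Sigma^2$ relative to $x$, so none of its points is null separated from $x$. By (\ref{hor}) the slice misses $\partial J^+(x)$. It is connected and meets $J^+(x)$, so it lies in $J^+(x)$.

Let $\sigma$ see the singularity. Then (\ref{low}) holds, and part (ii) of the Lemma applies to every comoving world line. Null geodesics cross AdS in global time at most $\pi$. So the image of $\sigma$ has an end point, in AdS or on its conformal boundary.

This end point is not $S$. Indeed, a causal curve from $\gamma$ to a late point of $\sigma$ crosses $\partial P$ at some $q$. The image of $q$ lies on the past light cone of $S$ by part (i), whereas the end point lies in its chronological future.

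It follows that the tangents $k$ of the rays in part (ii) have a limiting direction in $\mathbb R^{2,4}$ which does not depend on $\vec x$. This is the line of sight.

For these rays $z^2=k^u/k^v\le e^{-2\beta}$ with $z\ge0$, and $k_+=-\frac12a^2k^v(1-z^2)$. From (\ref{comp}) and (\ref{nk}),
\begin{equation}
\Big|\frac{\vec k}{k_+}-\vec x\Big|=\frac{2z}{a(1-z^2)}\le\frac1{|\dot a|},\qquad \Big|\frac{k_0}{k_+}-u\Big|\le\frac{e^{-\beta}}{|\dot a|}.\label{out}
\end{equation}
By (\ref{low}) and $k_+k_-=|\vec k|^2-k_0^2$, the vector $k/k_+$ is bounded. It therefore converges, and its limit is determined by $\vec\xi=\lim\vec k/k_+$. Passing to the limit in (\ref{out}) for every $|\vec x|\le r_\Sigma$ gives
\begin{equation}
|\vec\xi\,|+r_\Sigma\le\frac1{\limsup|\dot a|}.
\end{equation}
Thus we have the following criterion.\\

{\bf Theorem 1.} {\it Let the cloud collapse to a singularity in an admissible space-time with conformally flat bulk. For any interaction and any exterior:

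(a) If $\liminf|\dot R_\Sigma|=0$, then $P=D$, and the singularity is hidden.

(b) If $\limsup|\dot R_\Sigma|>1$, the singularity is hidden.

(c) If $\limsup|\dot R_\Sigma|=1$, there is at most one line of sight, so the singularity is not naked.}

\section{\normalsize\bf Role Of Dark Matter Or Dark Energy In The Visibility Of The Singularity}

{\bf CASE I: Dark Matter Alone, $\rho=p=0$}\\

Here $\rho_M=\rho_0/a^3$, so $\mu=\infty$. By Theorem 1(b) the singularity is hidden from all observers, on the brane or in the bulk, in spite of the shortcuts.\\

{\bf CASE II: Dark Energy Alone, $\rho_M=0$, $p=\varepsilon\rho$}\\

Here $\rho=\rho_1a^{-3(1+\varepsilon)}$, which stays bounded during collapse if $\varepsilon\le-1$. Otherwise
$$|\dot R_\Sigma|\sim(r_\Sigma\rho_1/\lambda)\,a^{-2-3\varepsilon}.$$
For $\varepsilon>-\frac23$ the singularity is hidden by Theorem 1(b). For $-1<\varepsilon<-\frac23$ the cloud is untrapped at late times, but Theorem 1(a) applies. The whole of $D$ lies in the past of the singularity, and nobody sees it.

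There remains $\varepsilon=-\frac23$, for which $\mu=r_\Sigma\rho_1\sqrt{\kappa/6\lambda}$ in general units. (The threshold quantity quoted in [4] is half of this.) The speed $|\dot R_\Sigma|$ decreases to $\mu$, so an initially untrapped cloud has $0<\mu<1$. We construct an exterior for every such cloud. As in [19], the method is to choose a hypersurface in a known bulk and read off its matter from (\ref{junc}).

Normalize $a$ so that $\rho=\lambda/a$. Then $r_\Sigma=\mu$. Put $c=1/\mu>1$ and use coordinates $(t,W,s,\vec X)$ on $\mathbb R^{2,4}$ with
$$X_0=-t,\qquad X_+=(s-W)/\mu,\qquad X_-=-\mu(s+W),\qquad R=|\vec X|.$$
The quadric becomes $t^2+W^2=1+s^2+R^2$, and we keep the range $|\arg(W+it)|<\pi$ of global time. Let $b(s,\vec X)$ be the Euclidean distance in $\mathbb R^4$ from the segment $0\le s\le c$, $\vec X=0$. The bulk is
\begin{equation}
G\equiv W+b(s,\vec X)-c\le0,\label{sol}
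\end{equation}
and the brane is $G=0$. The brane points with $b=0$ are singular and are removed. They form the timelike curve
$$W=c,\qquad R=0,\qquad s=\sqrt{t^2+c^2-1},\qquad |t|\le1,$$
which begins at the point $S$ with $t=-1$.

{\it Matter content.} For $b>0$ the function $G$ is $C^{1,1}$, and its flat gradient $\partial G$ is null because $|\nabla b|=1$. Put $h=X\cdot\partial G$. On the brane $h=c$ for $s\le c$, and $h=c+c(s-c)/b$ for $s\ge c$. Thus $h>0$, and
$$N=-X-\partial G/h$$
is a unit spacelike inward normal. So the brane is timelike. Differentiating $N$ gives $K_{ij}=g_{ij}+b_{ij}/h$, where $b_{ij}$ is the pull-back of the flat Hessian of $b$. By (\ref{junc}),
\begin{equation}
T_{ij}=\frac\lambda{3h}\big(b_{ij}-g^{kl}b_{kl}\,g_{ij}\big).\label{T}
\end{equation}
The Hessian is $R\,d\Omega_2^2$ for $0<s<c$. Beyond either end of the segment it is $b\,d\Omega_3^2$, in polar coordinates about that end. For $s\ge c$ use the parametrization
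$$\vec X=a\vec x,\qquad s-c=\frac{\mu^2-r^2}{2\mu}\,a,\qquad b=\frac{\mu^2+r^2}{2\mu}\,a,\qquad r\le\mu.$$
There $h=a/b$, $d\Omega_3^2=h^2d\vec x^{\,2}$, $X_+=a$ and $X_-=ar^2-2$. The quadric, the relation $dW=-db$ and (\ref{T}) now give three regions, with the following metrics and matter:
\begin{equation}
\begin{array}{llll}
{\rm I}\ (s\ge c):& -dt^2+a^2d\vec x^{\,2},& 2a=t^2-1,& \rho=\dfrac\lambda a,\quad p=-\dfrac23\rho,\\[3mm]
{\rm II}\ (0\le s\le c):\ & -dt^2+ds^2+R^2d\Omega_2^2,\ & 2cR=t^2-s^2+c^2-1,\ & \rho=\dfrac{2\lambda\mu}{3R},\quad p_s=-\rho,\quad p_\perp=-\dfrac\rho2,\\[3mm]
{\rm III}\ (s\le0):& -dt^2+b^2d\Omega_3^2,& 2cb=t^2+c^2-1,& \rho=\dfrac{\lambda\mu}b,\quad p=-\dfrac23\rho.
\end{array}
\end{equation}
Region I with $t<-1$ is exactly the given cloud, and it collapses to $S$. Region II contains Kiselev's anisotropic dark energy [20], with mean pressure $-\frac23\rho$. Region III is half of a closed FRW universe which bounces. The dominant energy condition holds everywhere. There are no surface layers, since the brane is $C^{1,1}$.

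{\it Initial data.} For $\mu<\eta<1$ let $\mathcal H$ be the slice $t=-\eta s$, $W>0$ of the bulk. It is the compact convex region
$$\sqrt{1+(1-\eta^2)s^2+R^2}+b\le c$$
of a totally geodesic hyperbolic space. Since $\eta c>1$, the segment lies in its interior, so $\mathcal H$ contains no singular point. It meets the surface of the cloud where $|\dot R_\Sigma|=\eta$. Every untrapped starting epoch is therefore covered.

No sphere of symmetry on the brane is trapped on $\mathcal H$. Note that $W>0$ implies $b<c$. In region I this gives $s\le2\mu/(\mu^2+r^2)$, so $r|\dot a|=\eta rs<1$. In regions II and III the squared brane gradient of $R$ equals $\mu^2(s^2-t^2)$ and $(s^2-\mu^2R^2t^2)/b^2$ respectively, and both are non-negative.

Let $D$ be the part of the solution which has $W>0$, lies to the future of $\mathcal H$, and lies outside the causal future of $S$ in AdS. The function $\vartheta=(t+\eta s)/W$ is a time function, being a multiple of the tangent of a boosted global time. The sets $\{0\le\vartheta\le C,\ 0<W\le c\}$ are compact, and the past of a point of $D$ avoids the singular curve. So the past of such a point, back to $\mathcal H$, is compact. Hence $D$ is admissible and lies in the domain of dependence of $\mathcal H$.

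{\it Visibility.} In region II consider the curves $s+t=c-1$ at fixed angles. Along them $R=(1-\mu)(t+1)$, so they are straight null lines issuing from $S$. They reach $s=0$ at $t=c-1$, where $W=1$ and the solution is regular. For small $\delta>0$ the rays $s+t=c-1-\delta$ lie in $D$. They join the surface of the cloud at $t=-1-\delta$ to the observers at rest at $s=0$.

These observers, followed up to $t=c-1$, satisfy (\ref{see}), and different angles give different lines of sight. In the full solution they live for ever, with $R\to\infty$. We have proved the following.\\

{\bf Theorem 2.} {\it Every initially untrapped cloud with $\varepsilon=-\frac23$ is part of the exact solution (\ref{sol}). This solution has a pure AdS bulk and obeys the dominant energy condition. It has a regular compact initial slice on which no sphere of symmetry of the brane is trapped. The cloud forms a naked singularity, which is seen by observers who have an infinite future.}

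\section{\normalsize\bf Combined Effect Of Dark Matter And Dark Energy On The End State}

{\bf STEP I: No Interaction, $Q=0$}\\

Now $\rho_T\ge\rho_0/a^3$, so $\mu=\infty$ for every $\varepsilon$. Any amount of non-interacting dark matter hides the singularity.\\

{\bf STEP II: Arbitrary Interaction}\\

Suppose that $p/\rho_T$ has a limit and that $\mu$ exists. By Theorem 1, nakedness requires $0<\mu<1$. We show that this is also sufficient.

Normalize $a$ so that $m(a)=a\rho_T/\lambda\to1$, which makes $r_\Sigma=\mu$. Let a prime now denote $d/da$. From (\ref{frw}),
$$am'=-(2+3p/\rho_T)\,m.$$
Since $m$ converges, the limit of $p/\rho_T$ must be $-\frac23$, and $am'\to0$. Equation (\ref{emb}) gives
$$u'=-\frac1{|\dot a|\,(|\dot a|+a+m)},\qquad |\dot a|=\sqrt{m^2+2am},$$
so $u'\to-\frac12$ and $au''\to0$. Shift $u$ and $v$ so that $u\to1$. By (\ref{poin}) the cloud is the graph
$$X_-=ar^2-2-F(a),\qquad F=2u+au^2-2.$$
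Since $F'=2u'+u^2+2auu'$, we have $F=o(a)$, $F'=o(1)$ and $F''=o(1/a)$.

Take the solution (\ref{sol}) with a parameter $\bar\mu\in(\mu,1)$. Let $\chi(r)$ be smooth, equal to 1 for $r\le\mu$ and to 0 near $r=\bar\mu$. Near $S$, where $(X_+,X_-,\vec X)$ are regular coordinates, replace region I by
\begin{equation}
X_-=\frac{R^2}{X_+}-2-\chi\Big(\frac R{X_+}\Big)F(X_+).
\end{equation}
For $r\le\mu$ this is the given cloud. Near $r=\bar\mu$ nothing has changed.

The added term has gradient $o(1)$ and Hessian $o(1/a)$. The unperturbed graph has bounded gradient and is uniformly timelike. So the new brane is timelike for small $a$, and in an orthonormal frame
$$T_{ij}=\frac\lambda a\Big[{\rm diag}\big(1,-\tfrac23,-\tfrac23,-\tfrac23\big)+o(1)\Big].$$
The dominant energy condition therefore persists. The induced metric is $-da^2+a^2d\vec x^{\,2}$ up to relative errors $o(1)$. Its spheres are untrapped, and signals from the cloud cross the layer $\mu\le r\le\bar\mu$ before $a=0$, because $\int da/a$ diverges.

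Choose $\eta$ close to $\bar\mu$, so that only small values of $a$ occur in $D$. The arguments for admissibility and visibility in Section III then apply unchanged. With Theorem 1 this gives the main result.\\

{\bf Theorem 3.} {\it Let a flat FRW cloud with any interaction collapse to a singularity, and suppose that $\lim p/\rho_T$ and $\mu$ exist. Its final stage forms a naked singularity in some admissible space-time with conformally flat bulk if and only if
$$0<\mu<1.$$
In that case $p/\rho_T\to-\frac23$, and the space-time can be chosen to obey the dominant energy condition and to have regular compact initial data. If $\mu=0$ or $\mu>1$, the singularity is hidden in every admissible space-time with conformally flat bulk.}\\

For the interaction used in [3,4], $\rho/\rho_M=Ba^{3n}$ with $B>0$. Then
$$\rho_T=\rho_2a^{-3}(1+Ba^{3n})^{-\varepsilon/n}\quad(n\ne0),\qquad \rho_T=\rho_2a^{-3-3\varepsilon B/(1+B)}\quad(n=0).$$
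As $a\to0$ we have $p/\rho_T\to\omega$ and $\rho_T\sim\rho_*a^{-3(1+\omega)}$, where
\begin{equation}
(\omega,\rho_*)=\left\{\begin{array}{ll}
(0,\ \rho_2),& n>0,\\
(\varepsilon B/(1+B),\ \rho_2),\quad& n=0,\\
(\varepsilon,\ \rho_2B^{-\varepsilon/n}),& n<0.
\end{array}\right.
\end{equation}
This settles the model for all $\varepsilon$, $n$ and $B$. The density stays bounded if $\omega\le-1$. The singularity is hidden if $\omega>-1$ and $\omega\ne-\frac23$. A naked singularity is possible exactly when $r_\Sigma\rho_*\sqrt{\kappa/6\lambda}<1$ and
$$n<0,\ \ \varepsilon=-\frac23\qquad\text{or}\qquad n=0,\ \ \varepsilon=-\frac23\Big(1+\frac1B\Big).$$
In the second family dark matter remains a fixed fraction of the cloud to the end.\\

{\bf STEP III: Inhomogeneous Clouds And Bulk Weyl Curvature}\\

We now drop all symmetry, and replace conformal flatness by regularity of the bulk metric. Let the admissible $D$ lie in a convex normal neighbourhood $\mathcal N$ with any smooth metric. Let $\gamma$ be a flow line with proper time $t$, on which $\rho_T\to\infty$, and which ends at a point $S\in\mathcal N$.

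Assume that near $\gamma$ the matter is a smooth perfect fluid with geodesic flow, and that $\rho_T+p$ is bounded away from zero on $\gamma$. This allows any distribution of dark matter, together with comoving dark energy that has no spatial pressure gradient. Define $a$ along $\gamma$ by $3\dot a/a=\nabla_iU^i$, and assume $\dot a\le0$.

Suppose that the singularity is seen along two lines of sight by observers who end in $\mathcal N$. Then the coordinate components of $N$ are bounded along $\gamma$. Otherwise $N$, rescaled to unit coordinate length, would tend along a sequence to a null vector $\nu$ at $S$. There are two cases.
\begin{itemize}
\item If $\nu$ is future directed, part (ii) of the Lemma gives $\nu\cdot k\ge0$ for both lines of sight. Both are then parallel to $\nu$, a contradiction.
\item If $\nu$ is past directed, part (i) gives $\nu\cdot k\le0$ for the null geodesic from each $q\in\partial P$ to $S$. Then $\partial P$ lies on one geodesic, contrary to part (iii).
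\end{itemize}

By (\ref{fluid}), the bulk derivative obeys $\nabla_U(U\pm N)=\pm\zeta(U\pm N)$. Hence $U\pm N=e^{\pm\psi}l_\pm$, where $\dot\psi=\zeta$ and the $l_\pm$ are parallel along $\gamma$. A causal curve with an end point has finite coordinate length, so $t_0$ is finite and parallel frames converge at $S$. Since $N$ is bounded, so is $\psi$. The bulk curvature therefore has bounded components in the frame made of $U$, $N$ and three parallel spatial vectors.

In this frame the Codazzi equation gives, for spatial $i,j$,
$$\dot\alpha\,\delta_{ij}+(\alpha+\zeta)\nabla_iU_j=O(1).$$
As $\alpha+\zeta=3(\rho_T+p)/\lambda$, the shear and vorticity are bounded. The Gauss equation gives $^{(4)}R_{ij}U^iU^j=3\alpha\zeta+O(1)$. The trace of the Codazzi equation and the Raychaudhuri equation then read
\begin{equation}
\dot\alpha=-\frac{\dot a}a(\alpha+\zeta)+O(1),\qquad \frac{\ddot a}a=-\alpha\zeta+O(1).
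\end{equation}
So $E=a\alpha-\dot a$ obeys $\dot E=\zeta E+O(a)$, and $e^{-\psi}E$ has a finite limit. If this limit were zero, then $E=O((t_0-t)a)$, because $a$ is non-increasing. That contradicts $E\ge a$. Thus $E$ stays between two positive constants. Since $\alpha\to\infty$, we obtain the following.\\

{\bf Theorem 4.} {\it Under the assumptions of this step, a naked singularity requires
$$C^{-1}\le a\rho_T/\lambda+|\dot a|\le C$$
along $\gamma$ near $t_0$, for some constant $C$.}\\

For conserved dark matter $a\rho_M\propto a^{-2}$ diverges. So it cannot form a naked singularity at a regular point of the bulk, however inhomogeneous it is. This contrasts with dust in Einstein gravity [21]. For a flat FRW cloud the Gauss equation gives $\dot a^2/a^2=\alpha^2+O(1)$, so $a\rho_T$ itself must stay between positive constants. The value $-\frac23$ is then singled out again.

\section{\normalsize\bf Discussion And Concluding Remarks}

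The end state of the cloud is governed by two inequalities. The bound $\mu<1$ comes from the rays which leave the cloud, and it shows that the trapping test on the brane survives the bulk shortcuts. The bound $\mu>0$ comes from the rays which arrive through the bulk, and the trapping test misses it. It removes the whole interval $-1<\varepsilon<-\frac23$ from the naked cases of [4]. At $\varepsilon=-\frac23$ a naked singularity does form, and (\ref{sol}) gives its interior, exterior and bulk in closed form.

The results have definite limits. A hidden singularity here is one that no observer sees; the existence of an event horizon is not asserted. The exact solution is spatially closed rather than asymptotically flat. Its matter is specified by a stress tensor, as in [3,4], and no stability is claimed. Indeed, by Step I any admixture of non-interacting dark matter destroys the visibility. Theorems 1 and 3 concern spatially flat clouds, and Theorem 4 leaves room for negatively curved ones with $\varepsilon<-\frac23$. Singularities at which the bulk Weyl curvature also diverges are not covered.\\

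{\bf References:}\\
\\
$[1]$ L. Randall and R. Sundrum, {\it Phys. Rev. Lett.} {\bf 83} (1999) 4690.\\
$[2]$ T. Shiromizu, K. Maeda and M. Sasaki, {\it Phys. Rev. D} {\bf 62} (2000) 024012.\\
$[3]$ R.-G. Cai and A. Wang, astro-ph/0505136.\\
$[4]$ S. Nath, S. Chakraborty and U. Debnath, gr-qc/0512120.\\
$[5]$ P. Rudra, R. Biswas and U. Debnath, {\it Astrophys. Space Sci.} {\bf 342} (2012) 557; P. Rudra and U. Debnath, arXiv:1307.5823.\\
$[6]$ M. Bruni, C. Germani and R. Maartens, {\it Phys. Rev. Lett.} {\bf 87} (2001) 231302.\\
$[7]$ M. Govender and N. Dadhich, {\it Phys. Lett. B} {\bf 538} (2002) 233.\\
$[8]$ L. \'A. Gergely, hep-th/0603254.\\
$[9]$ R. Sengupta and C. Singha, arXiv:2610.04353 (for a timelike extra dimension).\\
$[10]$ H. Ishihara, {\it Phys. Rev. Lett.} {\bf 86} (2001) 381.\\
$[11]$ R. R. Caldwell and D. Langlois, gr-qc/0103070.\\
$[12]$ H. Ishihara, gr-qc/0107085.\\
$[13]$ M. Minamitsuji and M. Sasaki, gr-qc/0312109.\\
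$[14]$ G. W. Gibbons, H. L\"u and C. N. Pope, hep-th/0501117.\\
$[15]$ S. S. Seahra, gr-qc/0501018.\\
$[16]$ L. Ak\'e Hau, J. L. Flores and M. S\'anchez, arXiv:1808.04412.\\
$[17]$ R. Geroch, E. H. Kronheimer and R. Penrose, {\it Proc. Roy. Soc. Lond. A} {\bf 327} (1972) 545. For ideal points of conformally flat space-times without boundary, see R. Sma\"i, arXiv:2312.06238.\\
$[18]$ P. Hintz and G. Uhlmann, arXiv:1705.01215; J. Herrera and M. S\'anchez, arXiv:2506.09032.\\
$[19]$ S. Creek, R. Gregory, P. Kanti and B. Mistry, hep-th/0606006.\\
$[20]$ V. V. Kiselev, {\it Class. Quantum Grav.} {\bf 20} (2003) 1187.\\
$[21]$ D. Christodoulou, {\it Commun. Math. Phys.} {\bf 93} (1984) 171; P. S. Joshi and I. H. Dwivedi, {\it Phys. Rev. D} {\bf 47} (1993) 5357.

\end{document}
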